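# An elementary proof of the Huneke–Watanabe multiplicity bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huneke and Watanabe bounded the multiplicity of F-pure rings, F-rational rings and rational singularities in terms of dimension and embedding dimension. They deduced the bounds from three Briançon–Skoda theorems. We give a short direct proof. Both cases in characteristic $p$ follow from one chain of inclusions. For a rational singularity of dimension $d$, we cover a resolution by $d$ affine open sets and apply the long exact sequence of Tor to the Čech complex.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a Noetherian local ring of dimension $d$ and embedding dimension $v$. Its multiplicity is $e(R)=\lim_{n\to\infty} d!\,\ell(R/\mathfrak m^n)/n^d$.

**Theorem** (Huneke–Watanabe [HW, Theorem 3.1]).

1. *If $R$ is a rational singularity or is F-rational, then $e(R)\le\binom{v-1}{d-1}$.*
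2. *If $R$ is F-pure, then $e(R)\le\binom{v}{d}$.*

If $d=0$, each hypothesis makes $R$ a field, and both bounds are read as $1$. We assume $d\ge1$ from now on.

### Definitions

In characteristic $p$, the letter $q$ denotes a power of $p$, and $I^{[q]}=(a^q:a\in I)$. We write $R^\circ$ for the set of elements lying in no minimal prime.

* $R$ is *F-pure* if its Frobenius map is pure. Tensoring an iterate of Frobenius with $R/I$ shows that $u^q\in I^{[q]}$ then implies $u\in I$.
* $R$ is *F-rational* if it is a quotient of a Cohen–Macaulay ring and every parameter ideal $I$ is tightly closed. The latter means that if $c\in R^\circ$ and $cu^q\in I^{[q]}$ for all large $q$, then $u\in I$.
* $R$ is a *rational singularity* if it is a normal domain, essentially of finite type over a field of characteristic $0$, and every resolution $Y\to\operatorname{Spec}R$ has $H^0(Y,\mathcal O_Y)=R$ and $H^i(Y,\mathcal O_Y)=0$ for $i>0$.

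### Previous proofs

The bounds originate in Helmke's work on log canonical centers [He]. Huneke and Watanabe choose a minimal reduction $J$ of $\mathfrak m$, show that $\mathfrak m^d\subseteq J$ or $\mathfrak m^{d+1}\subseteq J$, and count monomials. They obtain the containments from theorems about the integral closures of powers of $J$.

For F-pure rings they prove such a theorem, using a characterization of integral closure, the Artin–Rees lemma and cancellation of a nonzerodivisor. Katzman and Zhang [KZ, Theorem 2.2] use the same argument. For F-rational rings, Huneke and Watanabe quote the tight closure Briançon–Skoda theorem [HH1].

Rational singularities are the least elementary case. Apart from reduction to characteristic $p$, the known algebraic proofs are the following.

* Huneke and Watanabe quote Lipman and Teissier [LT], who study a Čech class in local cohomology. This requires knowing that rational singularities are Cohen–Macaulay, which rests on duality and Grauert–Riemenschneider vanishing.
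* Park [P] cuts down to a general curve, compares the derived direct images of two Koszul complexes, and applies a lemma of Helmke. He also proves bound (2) for Du Bois singularities.
* Ma, McDonald, R.G. and Schwede [MMRS, §2] prove a much more general Briançon–Skoda theorem, and theirs is the shortest argument I know. In the case needed here, they build an exact twisted subcomplex of the Koszul complex on a blowup. They deduce that a morphism vanishes in the derived category, and push forward using the projection formula. They also record a variant, due to Bhatt, that uses the annihilators of the Koszul homology sheaves.

### What is new

Only the proof is new. I keep Huneke and Watanabe's choice of $J$ and their monomial count, and replace the proofs of all three containments.

**For rational singularities**, the proof is the Lemma in §4, a statement about an exact sequence of modules. It uses no Koszul complex, derived category, spectral sequence, local cohomology, duality or Cohen–Macaulay property. The exponent $d$ appears as a number of affine charts. I have not found this argument in the literature. It was suggested by Bhatt's variant, and it resembles the Lusternik–Schnirelmann bound on cup length by the size of an open cover.

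**In characteristic $p$**, the gain is smaller, because the known proofs were already short. Applying the pigeonhole argument of [HH1] directly to powers of $\mathfrak m$ settles both cases at once. Integral closure, the Artin–Rees step and the cancellation all disappear.

Apart from textbook facts, there are two outside inputs. One is the existence of resolutions. The other is a pair of basic properties of F-rational rings, used only to enlarge a finite residue field. That routine step is left implicit in [HW] and is written out in §5.

Sections 2–4 assume that $k$ is infinite, which is automatic in characteristic $0$. Section 6 is a supplement and is not needed for the Theorem.

## 2. The count

The ring $\operatorname{gr}_{\mathfrak m}R$ is a standard graded $k$-algebra of dimension $d$. By Noether normalization, it is finite over the subalgebra generated by $d$ linearly independent linear forms. Lift these forms to $x_1,\dots,x_d\in\mathfrak m$, and put $J=(x_1,\dots,x_d)$.

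Finiteness gives $\mathfrak m^{r+1}=J\mathfrak m^r+\mathfrak m^{r+2}$ for some $r$. By Nakayama's lemma,
$$\mathfrak m^{r+1}=J\,\mathfrak m^r. \tag{A}$$
Hence $\mathfrak m^{n+r}\subseteq J^n$ for all $n$, and $J$ is a parameter ideal.

Suppose that $\mathfrak m^{s+1}\subseteq J$. The maximal ideal of $R/J$ has $v-d$ generators and its $(s+1)$st power is zero. So $\ell(R/J)$ is at most $\binom{v-d+s}{s}$, the number of monomials of degree at most $s$ in $v-d$ variables.

Each $J^i/J^{i+1}$ is generated over $R/J$ by the monomials of degree $i$ in $x_1,\dots,x_d$. Therefore
$$\ell(R/\mathfrak m^n)\le\ell(R/J^n)\le\binom{n+d-1}{d}\binom{v-d+s}{s}.$$
Letting $n\to\infty$ gives $e(R)\le\binom{v-d+s}{s}$.

Taking $s=d-1$ and $s=d$, we see that it suffices to prove
$$\mathfrak m^d\subseteq J\ \text{ in case (1)},\qquad \mathfrak m^{d+1}\subseteq J\ \text{ in case (2)}.$$

## 3. F-pure and F-rational rings

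A monomial of degree $dq$ in $x_1,\dots,x_d$ is divisible by some $x_i^q$. So for every $q$,
$$\mathfrak m^{dq+r}\subseteq J^{dq}\subseteq J^{[q]}.$$

**If $R$ is F-pure**, let $u\in\mathfrak m^{d+1}$ and take $q\ge r$. Then $u^q\in\mathfrak m^{dq+r}\subseteq J^{[q]}$, so $u\in J$.

**If $R$ is F-rational**, let $u\in\mathfrak m^d$. Since $d\ge1$, prime avoidance gives an element $c\in\mathfrak m^r\cap R^\circ$. Then $cu^q\in\mathfrak m^{dq+r}\subseteq J^{[q]}$ for all $q$, so $u\in J$. ∎

## 4. Rational singularities

**Lemma.** *Let $I$ and $J$ be ideals of a commutative ring $R$. Suppose that*
$$0\to R\to C^0\to\cdots\to C^{n-1}\to0$$
*is an exact sequence of $R$-modules, and that each $C^i$ is a commutative $R$-algebra with $IC^i=JC^i$. Then $I^n\subseteq J$.*

*Proof.* Put $T(M)=\bigoplus_j\operatorname{Tor}_j^R(R/J,M)$. Each $T(C^i)$ is a $C^i$-module killed by $J$. Since $IC^i=JC^i$, it is also killed by $I$.

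Break the given sequence into short exact sequences $0\to Z^i\to C^i\to Z^{i+1}\to0$, with $Z^0=R$ and $Z^n=0$. They give exact sequences
$$T(Z^{i+1})\to T(Z^i)\to T(C^i).$$
By descending induction on $i$, the ideal $I^{n-i}$ kills $T(Z^i)$. Thus $I^n$ kills $T(R)=R/J$. ∎

Now let $R$ be a rational singularity. Resolve the blowup of $\mathfrak m$ by a projective morphism [Hi]. This gives a resolution $Y\subseteq\mathbb P^N_R$ of $\operatorname{Spec}R$ on which $\mathfrak m\mathcal O_Y$ is invertible. Cancelling $\mathfrak m^r\mathcal O_Y$ in (A) gives
$$\mathfrak m\mathcal O_Y=J\mathcal O_Y.$$

Next, $Y$ is covered by $d$ affine open sets. Indeed, the closed fibre is a proper closed subset of the irreducible $d$-dimensional scheme $Y$, so it has dimension at most $d-1$. As $k$ is infinite, there are $d$ linear forms on $\mathbb P^N_k$ with no common zero on that fibre. Lift them to $R$. Their common zero locus in $Y$ has closed image in $\operatorname{Spec}R$, and this image misses the closed point, so the locus is empty. The complements in $Y$ of the $d$ hyperplanes form the required cover.

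The alternating Čech complex $C^0\to\cdots\to C^{d-1}$ of this cover computes $H^*(Y,\mathcal O_Y)$. By the definition of a rational singularity,
$$0\to R\to C^0\to\cdots\to C^{d-1}\to0$$
is therefore exact. Each $C^i$ is a finite product of coordinate rings of affine open subsets of $Y$, so $\mathfrak mC^i=JC^i$. The Lemma gives $\mathfrak m^d\subseteq J$. ∎

## 5. Finite residue fields

Let $R$ have characteristic $p$, and put $S=R[t]_{\mathfrak mR[t]}$. Its residue field $k(t)$ is infinite. Its associated graded ring is $(\operatorname{gr}_{\mathfrak m}R)\otimes_k k(t)$, so it has the same $d$, $v$ and $e$ as $R$. It remains to check that $S$ inherits the hypothesis on $R$.

**F-purity.** The Frobenius map of $R[t]$ is a composite of two maps. The first raises coefficients to the $p$th power, and is pure because it is a base change of the Frobenius map of $R$. The second is the $R$-algebra map $t\mapsto t^p$, which is free and hence pure. So $R[t]$ is F-pure, and so is its localization $S$.

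**F-rationality.** We use two standard facts [HH2, Theorem 4.2]:

* An F-rational local ring, as defined in §1, is a Cohen–Macaulay domain.
* A Cohen–Macaulay local ring is F-rational if one full system of parameters generates a tightly closed ideal.

Thus $S$ is a Cohen–Macaulay domain. Let $P$ be generated by a system of parameters of $R$. It suffices to show that $PS$ is tightly closed.

Suppose that $c\ne0$ and $cu^q\in P^{[q]}S$ for all large $q$. After multiplying by units, we may assume that $c=\sum c_jt^j$ and $u=\sum u_it^i$ lie in $R[t]$. The ideal $P^{[q]}R[t]$ is $\mathfrak mR[t]$-primary, so it contains $cu^q$.

Fix $j$ with $c_j\neq0$. For $q>\deg c$, the coefficient of $t^{j+iq}$ in $cu^q$ is $c_ju_i^q$. Hence $c_ju_i^q\in P^{[q]}$ for all large $q$, and so $u_i\in P$ for every $i$. Thus $u\in PS$.

This completes the proof of the Theorem. ∎

## 6. Supplement: Du Bois singularities

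Huneke and Watanabe asked about Du Bois singularities [HW, Remark 3.4]. Park [P] proved the bound $\binom vd$ for them, and [MMRS, Corollary B] gives the containment $\mathfrak m^{d+1}\subseteq J$. Counting charts recovers both results, with one extra chart. The charts are no longer affine, so here we replace Tor by hypercohomology.

Let $R=\mathcal O_{X,x}$, where $x$ is a closed point of a Du Bois variety $X$ in characteristic $0$. Shrink $X$ and embed it as a proper closed subvariety of a smooth variety $W$. Choose a log resolution $\pi:W'\to W$ of $X$ that is an isomorphism outside $X$ and on which the ideal of $x$ becomes an invertible ideal $L$.

Put $Y=\pi^{-1}(X)_{\rm red}\times_X\operatorname{Spec}R$. By Schwede's criterion [S, Corollary 4.6], the Du Bois condition gives $H^0(Y,\mathcal O_Y)=R$ and $H^i(Y,\mathcal O_Y)=0$ for $i>0$.

Let $Y'\subseteq Y$ be the reduced closure of the complement of the closed fibre, and put $U_0=Y\setminus Y'$. For $1\le i\le d$, let $U_i\subseteq Y$ be the open set where a fixed lift of $x_i$ to $\mathcal O_{W,x}$ generates $L$. On $Y'$, the ideal $\mathfrak m\mathcal O_{Y'}\cong L|_{Y'}$ is invertible, so by (A) it is generated by $x_1,\dots,x_d$. Hence $U_0,\dots,U_d$ cover $Y$.

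On each of these sets, $\mathfrak m\,\mathcal O_Y(U_i)=J\,\mathcal O_Y(U_i)$. For $i\geq1$, both ideals are generated by $x_i$. For $i=0$, both are zero, because $U_0$ is reduced and lies in the closed fibre.

For an open set $U\subseteq Y$, let $T(U)$ be the total hypercohomology of the Koszul complex $K(x_1,\dots,x_d;\mathcal O_U)$. It is an $\mathcal O_Y(U)$-module killed by $J$, so it is killed by $\mathfrak m$ whenever $U$ lies in some $U_i$. For $V=U_0\cup\dots\cup U_{i-1}$, the Mayer–Vietoris sequence
$$T(V\cap U_i)\to T(V\cup U_i)\to T(V)\oplus T(U_i)$$
shows by induction that $\mathfrak m^{i+1}$ kills $T(V\cup U_i)$.

So $\mathfrak m^{d+1}$ kills $T(Y)$. This is the total Koszul homology of $x_1,\dots,x_d$ on $R$, which has $R/J$ as a direct summand. Therefore $\mathfrak m^{d+1}\subseteq J$, and §2 gives $e(R)\le\binom vd$. ∎

## References

[He] S. Helmke, *On Fujita's conjecture*, Duke Math. J. 88 (1997), 201–216.

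[Hi] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero I, II*, Ann. of Math. 79 (1964), 109–326.

[HH1] M. Hochster and C. Huneke, *Tight closure, invariant theory, and the Briançon–Skoda theorem*, J. Amer. Math. Soc. 3 (1990), 31–116.

[HH2] M. Hochster and C. Huneke, *F-regularity, test elements, and smooth base change*, Trans. Amer. Math. Soc. 346 (1994), 1–62.

[HW] C. Huneke and K.-i. Watanabe, *Upper bound of multiplicity of F-pure rings*, Proc. Amer. Math. Soc. 143 (2015), 5021–5026; arXiv:1310.0584.

[KZ] M. Katzman and W. Zhang, *Multiplicity bounds in prime characteristic*, Comm. Algebra 47 (2019), 2450–2456.

[LT] J. Lipman and B. Teissier, *Pseudo-rational local rings and a theorem of Briançon–Skoda about integral closures of ideals*, Michigan Math. J. 28 (1981), 97–116.

[MMRS] L. Ma, P. M. McDonald, R. R.G. and K. Schwede, *The Briançon–Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings*, arXiv:2510.11540.

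[P] S. G. Park, *Upper bound on the multiplicity of rational and Du Bois singularities*, arXiv:2509.21807.

[S] K. Schwede, *A simple characterization of Du Bois singularities*, Compos. Math. 143 (2007), 813–828; arXiv:0903.4125.
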